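# The damage number of random graphs and the maximum damage number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that with high probability the damage number of $G(n,p)$ is exactly $n-\Delta-1$ when $100(n\log n)^{1/3}\le np\le(1-\varepsilon)n$. The lower end of this range is optimal up to the constant. For $np=n^{\alpha+o(1)}$ and every $0<\alpha<1$, we determine the exponent of the number of undamaged vertices. We also prove that the maximum damage number of a connected $n$-vertex graph is $n-\Theta(\log n/\log\log n)$. These results strengthen the random graph theorem of Gledel, Kinnersley, Patkós and Stojaković and close the gap in their extremal problem.

## 1. Introduction

A cop and then a robber choose vertices of a connected graph $G=(V,E)$. They move alternately, cop first, each staying put or crossing an edge. The game ends if they meet. A vertex is *damaged* if the robber occupies it and survives the cop's next move. The *damage number* $\operatorname{dmg}(G)$, introduced by Cox and Sanaei [2], is the number of vertices damaged when the cop minimises this number and the robber maximises it. Write
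$$\operatorname{sv}(G)=|V|-\operatorname{dmg}(G)$$
for the number of saved vertices. Let $\operatorname{dmg}(n)$ be the maximum damage number of a connected $n$-vertex graph. Logarithms are natural, and *whp* means with probability tending to $1$.

### Previous results

Cox and Sanaei proved $\operatorname{dmg}(G)\le n-\Delta(G)-1$ and asked for graphs attaining this bound [2, Problem 6.2]. To our knowledge, the best results on the problems considered here are those of Gledel, Kinnersley, Patkós and Stojaković [4].

* For constant $p$, whp $\operatorname{dmg}(G(n,p))=n-(1+o(1))np$. For $n^{4/5}\log^{2/5}n\ll np\ll n$, whp $\operatorname{dmg}(G(n,p))=n-\Theta(np)$ [4, Theorem 1.5].
* Projective planes give $\operatorname{dmg}(n)\ge n-O(\sqrt n)$ for infinitely many $n$. In the other direction, $\operatorname{sv}(G)\ge\max\{\Delta+1,\operatorname{diam}(G)/2\}$ gives $\operatorname{dmg}(n)\le n-\Omega(\log n/\log\log n)$ [4, Section 5].

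They ask for this gap to be closed, and suggest extending the random graph result to $p=o(n^{-1/2})$.

### New results

**Theorem 1.** *Fix $\varepsilon>0$. Let $G=G(n,p)$ and $d=np$.*

*(a) If $100(n\log n)^{1/3}\le d\le(1-\varepsilon)n$, then whp $\operatorname{dmg}(G)=n-\Delta(G)-1$.*

*(b) If $n^\varepsilon\le d\le\frac12(n\log n)^{1/3}$, then whp $\operatorname{dmg}(G)<n-\Delta(G)-1$.*

In particular, almost all graphs attain the Cox–Sanaei bound.

**Theorem 2.** *Fix $0<\alpha<1$ and let $np=n^{\alpha+o(1)}$. Then whp $\operatorname{dmg}(G(n,p))=n-n^{f(\alpha)+o(1)}$, where*
$$
f(\alpha)=\begin{cases}\alpha,&\alpha\ge\frac14,\\[2pt]
\min\{r\alpha,\ 1-(2r-1)\alpha\},&\frac1{3r+1}\le\alpha\le\frac1{3r-2},\quad r=2,3,\dots\end{cases}
$$

So the formula $n-\Theta(np)$ fails for every $\alpha<1/4$. The zigzag shape of $f$ recalls the theorem of Łuczak and Prałat on the cop number [7]. The minimum of $f$ is $1/4$, so random graphs give $\operatorname{dmg}(n)\ge n-n^{1/4+o(1)}$. An explicit construction does much better.

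**Theorem 3.** *We have $\operatorname{dmg}(n)=n-\Theta(\log n/\log\log n)$. There are also connected $n$-vertex graphs of bounded degree with damage number $n-O(\log n)$.*

In [4], a bound $\operatorname{dmg}(n)\le n-n^\varepsilon$ is discussed as a possible route to the weak Meyniel conjecture. Theorem 3 shows that no such bound holds. The conjecture has since been proved by other methods; see [3].

## 2. Two deterministic lemmas

Call $S\subseteq V$ *closed* if for every $u\notin S$ there is a vertex $\varphi(u)\ne u$ with
$$\operatorname{dist}(\varphi(u),s)\le\operatorname{dist}(u,s)\qquad\text{for all }s\in S.$$
A closed set has two properties.

* **(C1)** $N(u)\cap S\subseteq N[\varphi(u)]$ for all $u\notin S$.
* **(C2)** If $s,s'\in S$ and $u$ lies on every geodesic (shortest path) from $s$ to $s'$, then $u\in S$.

For (C2), if $u\notin S$ then $\varphi(u)$ lies on an $s$–$s'$ geodesic at the same distance from $s$ as $u$. That geodesic avoids $u$.

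The next lemma develops the distance argument and the projective plane closure argument of [4].

**Lemma 4.** *If $G$ is connected and no vertex is adjacent to all others, then there is a closed set $S\ne V$ with $|S|\ge\operatorname{sv}(G)$.*

*Proof.* Fix an optimal cop strategy. Consider the finite plays consistent with it that end with the robber uncaptured and about to move. Such plays exist by hypothesis. Choose one, $\pi$, with the most damaged vertices. Let $R$ be the set of final robber positions of all such plays extending $\pi$, including $\pi$ itself. By maximality, all of $R$ is already damaged in $\pi$. Hence $1\le|R|\le\operatorname{dmg}(G)$.

Let $u\in R$, and let $v\neq u$ be the cop's final position in a corresponding play. If $\operatorname{dist}(u,s)<\operatorname{dist}(v,s)$, the robber can walk along a geodesic to $s$, always remaining strictly closer to $s$ than the cop. So $s\in R$. Therefore $S=V\setminus R$ is closed, with $\varphi(u)=v$. ∎

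The second lemma is the standard retraction and shadow argument; compare [1, 5].

**Lemma 5.** *Let $T$ be a tree of radius $\rho$ contained in a connected graph $G$. If $\operatorname{dist}_G$ and $\operatorname{dist}_T$ agree on $Y\subseteq V(T)$, then $\operatorname{sv}(G)\ge|Y|-\rho$.*

*Proof.* Extend the identity on $Y$, one vertex at a time, to a map $\psi:V(G)\to V(T)$ that does not increase distances. To add a vertex $u$, consider the balls in $T$ with centre $\psi(a)$ and radius $\operatorname{dist}_G(u,a)$, for all $a$ already mapped. These subtrees intersect pairwise, so they have a common vertex, which we take as $\psi(u)$.

The cop starts at a centre of $T$ and moves in $T$ towards the image of the robber. She reaches it within $\rho$ moves and then follows it. From then on, the robber is captured if he enters $Y$. ∎

## 3. Tools for random graphs

In Sections 3–5, $G=G(n,p)$, $n^\varepsilon\le d=np\le(1-\varepsilon)n$, and $n$ is large. By Chernoff and union bounds, whp $G$ is *typical*, meaning that it is connected and satisfies:

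* **(T1)** every degree is $d+O(\sqrt{d\log n})$;
* **(T2)** any two vertices have at most $(1+o(1))dp+\log^2n=(p+o(1))d$ common neighbours;
* **(T3)** every nonempty set $R$ induces average degree at most $p|R|+O(\sqrt{d\log n})$.

**Lemma 6.** *Let $G$ be typical and let $S\ne V$ be closed. Then $|V\setminus S|\ge\varepsilon d/2$. If $d\le n^{1-\varepsilon}$, then also $|S|\le n/\log^2n$.*

*Proof.* By (C1), (T1) and (T2), the set $R=V\setminus S$ induces minimum degree at least $d-(1+o(1))dp-O(\sqrt{d\log n})$. This gives the first claim. Comparing with (T3) gives $p|S|=O(dp+\sqrt{d\log n})$, which implies the second. ∎

We identify subgraphs with their edge sets. An *exploration* selects edge sets of $G$ one at a time. Each time, it takes the first set contained in $G$ from an ordered list determined by the earlier selections.

The event that an exploration has a given history, with union $H$, is the intersection of $\{H\subseteq G\}$ with a decreasing event. This remains true if we also prescribe the neighbourhood of a vertex $x$ and include the star at $x$ in $H$. Harris's inequality says that an increasing and a decreasing event are non-positively correlated [6, Section 2.2]. Applying it to the edges outside $H$ gives, for every family $\mathcal Q$ of edge sets,
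$$\mathbb P(\text{some }Q\in\mathcal Q\text{ lies in }G\mid\text{history})\le\sum_{Q\in\mathcal Q}p^{|Q\setminus H|}.\tag{1}$$

If $\Delta(H)\le2d$, then for fixed $j$ and any vertices $a\ne b$,
$$\mathbb P(G\text{ has an }a\text{–}b\text{ path of length}\le j\text{ not contained in }H\mid\text{history})=O(d^j/n).\tag{2}$$
To see this, choose the length of the path and the position of one edge outside $H$. Build the path from both ends towards that edge. Each step contributes a factor of at most $2d+np=3d$ to the sum in (1), so the sum is at most $j^2(3d)^{j-1}p$.

We use Janson's inequality [6, Theorem 2.14] in the following form. Let $\mathcal P$ be a family of edge sets and $\mu=\sum_{P\in\mathcal P}p^{|P|}$. Suppose that $\sum_{P'\in\mathcal P:\,P'\cap P\ne\emptyset}p^{|P'\setminus P|}\le D$ for every $P\in\mathcal P$. Then $G$ contains no member of $\mathcal P$ with probability at most $e^{-\mu/(2D)}$.

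## 4. Proof of Theorem 1

For (a), by the Cox–Sanaei bound and Lemma 4, it suffices to show that whp no closed set $S\ne V$ has $|S|\ge\Delta+2$.

### 4.1 Part (a) for $d\ge\sqrt n\log^3n$

Put $\ell=\lceil p^{-1}\log^2n\rceil$ and $K=\lceil\ell\log^2n\rceil$. Then $K=o(d)$. Whp the following hold.

1. Any two disjoint $\ell$-sets are joined by an edge.
2. There is no triple $(U,\varphi,W)$ such that:
   * $|U|=K$, and $\varphi:U\to V\setminus U$ has all fibres smaller than $\ell$;
   * $W$ is a set of $\lceil d/2\rceil$ vertices outside $U\cup\varphi(U)$;
   * $N(u)\cap W\subseteq N(\varphi(u))$ for all $u\in U$.

The first fails with probability at most $n^{2\ell}e^{-p\ell^2}=o(1)$.

For the second, fix $w\in W$ and a fibre $\varphi^{-1}(v)$ of size $m<\ell$. The probability that $w$ has a neighbour in the fibre and is not adjacent to $v$ is
$$(1-p)\bigl(1-(1-p)^m\bigr)\ge\frac{\varepsilon m}{2\ell},$$
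by concavity in $m$. These events are independent over the pairs $(w,v)$. Thus a given triple has the stated property with probability at most $\exp(-\varepsilon d\log^2n/4)$. There are at most $n^d$ triples.

Now let $G$ be typical and satisfy 1 and 2. Suppose $S\ne V$ is closed and $|S|\ge\Delta+2$. Call $v$ *popular* if $|\varphi^{-1}(v)|\ge\ell$. By (C1), no edge joins $\varphi^{-1}(v)$ to $S\setminus N[v]$. Hence a popular vertex has $|S\setminus N[v]|<\ell$. Two popular vertices would give $|S|\le(p+o(1))d<\Delta$ by (T2), so there is at most one.

We claim that at least $\varepsilon d/2$ vertices $u\notin S$ have $\varphi(u)$ not popular. If no vertex is popular, this is Lemma 6. If $x$ is popular, choose $s\in S\setminus N[x]$, which exists since $|S|\ge\Delta+2$. The vertex $s$ has at least $(1-p-o(1))d$ neighbours outside $N[x]$, and fewer than $\ell$ of them lie in $S$. Each of the others has $\varphi(u)\in N[s]$, so $\varphi(u)\ne x$. This proves the claim.

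The graph with edges $u\varphi(u)$ is 3-colourable, since each component has at most one cycle. So among the vertices in the claim there is a $K$-set $U$ with $\varphi(U)\cap U=\emptyset$. Any $\lceil d/2\rceil$-subset $W$ of $S\setminus\varphi(U)$ now contradicts property 2.

### 4.2 Part (a) for $100(n\log n)^{1/3}\le d\le\sqrt n\log^3n$

Here a typical graph has all codegrees at most $\log^7n$. Let $t=2$ if $d\le n^{0.45}$, and $t=3$ otherwise. Then
$$np^t\le n^{-1/10},\qquad nd^{t-1}p^t\ge10^6\log n.\tag{3}$$

Suppose $G$ is typical and $S\ne V$ is closed with $k:=|S|\ge\Delta+2$. Choose $x$ maximising $|N[x]\cap S|$, and put $z=|S\setminus N[x]|$. Then, using Lemma 6,
$$|N[x]\setminus S|<z<k,\qquad d/2\le k\le n/\log^2n.\tag{4}$$

Now fix $x$ and condition on $N(x)$, where $1\le|N(x)|\le2d$. It suffices to show that the situation just described occurs for this $x$ with conditional probability $o(1/n)$.

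Call any set $S$ satisfying (4) a *candidate*. For each $z$ there are at most $n^{2z}$ candidates. We use the following terms for a candidate $S$.

* A *frame* is a graph $H$ on $V$ consisting of the star at $x$ and at most $600z$ further edges.
* A subset of $S\setminus\{x\}$ is *free* if it lies in no set $N_H[v]$.
* A frame is *rich* if there are at least $zk^{t-1}/20$ free $t$-sets.
* A *witness* is a pair $(u,F)$, where $u\notin S$ is isolated in $H$, and $F\subseteq N_G(u)$ is a free $t$-set.

**Step 1.** *If $G$ is typical and $x$ maximises $|N[x]\cap S|$, then every frame $H\subseteq G$ is rich.*

Call $v$ *large* if $v=x$ or $\deg_H(v)\ge10^{-5}k$. There are $O(1)$ large vertices. By the codegree bound, only $o(k)$ vertices lie in two of the sets $N_H[v]$ with $v$ large. Each of these sets misses at least $z$ vertices of $S$, by the choice of $x$. Hence at least $(\frac12-o(1))zk$ pairs in $S$ lie in none of them. At most $z$ of these pairs contain $x$.

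Suppose $v$ is not large and meets $b$ edges of $H$ outside the star. If $b=0$, then $N_H[v]$ contains none of the pairs just counted. If $b\ge1$, it contains at most $2b\cdot10^{-5}k$ pairs. Summing over $v$ removes at most $0.024zk$ pairs.

So at least $zk/3$ pairs are free. Every triple in $S\setminus\{x\}$ containing a free pair is free, so at least $zk(k-3)/9$ triples are free.

**Step 2.** *With probability $1-o(1/n)$, every rich frame of every candidate has a witness.*

Fix $S$ and a rich frame $H$. There are at least $n/2$ choices of $u$. Their neighbourhoods in $S\setminus\{x\}$ are independent $p$-random sets. Put $q=\min\{p,1/k\}$. The probability that a $p$-random set contains a free $t$-set is at least the probability that a $q$-random set equals one. This is at least
$$\frac{zk^{t-1}}{20}\,q^t(1-q)^k\ge\frac{zk^{t-1}q^t}{80}.$$
By (3) and (4), $nk^{t-1}q^t=\min\{nk^{t-1}p^t,\ n/k\}\ge\frac14\cdot10^6\log n$. So there is no witness with probability at most $n^{-1500z}$. For each $z$ there are at most $n^{1202z}$ pairs $(S,H)$, and a union bound applies.

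**Step 3: exploration.** For each candidate $S$, start with $H$ equal to the star at $x$. Perform up to $100z$ rounds of the following two operations.

* Select the first witness $(u,F)$, and add the edges from $u$ to $F$ to $H$.
* Select the first $v\ne u$ with $F\subseteq N_G[v]$, and add the edges from $v$ to $F\setminus\{v\}$.

Stop early if a selection is impossible, or if $H$ has a degree above $2d$ or a codegree above $\log^7n$. Each round adds at most six edges, so $H$ is always a frame.

Since $F$ was free, (1) and (3) show that the second selection succeeds with conditional probability at most
$$\sum_{v\ne u}p^{|F\setminus N_H[v]|}\le np^t+t(2d+1)p^{t-1}+3(\log^7n+2)p\le n^{-1/20}.$$
The three terms account for $|F\cap N_H[v]|=0,1,2$; the last case arises only when $t=3$. So all rounds are completed with probability at most $n^{-5z}$. The probability that this happens for some candidate is at most $\sum_{z\ge1}n^{-3z}=o(1/n)$.

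However, suppose that $G$ is typical, $S$ is closed, $x$ maximises $|N[x]\cap S|$, and the conclusion of Step 2 holds. Then the exploration cannot stop early: Steps 1 and 2 supply a witness, and (C1) supplies $v=\varphi(u)$. This proves (a).

### 4.3 Part (b)

Put $\lambda=d^3/n\le\frac18\log n$. Take a fixed vertex $x$ and its first neighbour $y$, and reveal $Q=N(x)\cup N(y)$. Whp the sets $A=N(x)\setminus N[y]$ and $B=N(y)\setminus N[x]$ have size $d+O(\sqrt{d\log n})$.

The expected number of edges inside $Q\setminus\{x,y\}$ is $O(\lambda)$, so whp there are at most $\log^2n$. Delete their ends from $A$ and $B$.

Next reveal the set $W$ of neighbours of $A$ outside $Q$. Whp $|W|\le(1+o(1))d^2$. Each $b\in B$ independently has no neighbour in $W$ with probability at least $e^{-(1+o(1))\lambda}$. So whp the set $B'$ of such vertices satisfies
$$|B'|\ge\tfrac12de^{-(1+o(1))\lambda}\gg\sqrt{d\log n}.$$
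The last relation is clear if $\lambda\le1$. Otherwise $\sqrt d\ge n^{1/6}$, whereas $e^\lambda\le n^{1/8}$.

The set $\{x,y\}\cup A\cup B'$ induces a double star, and no vertex of $A$ has a common neighbour with a vertex of $B'$. So distances in this tree equal distances in $G$. Lemma 5 and (T1) give $\operatorname{sv}(G)\ge|A|+|B'|>\Delta+1$. ∎

## 5. Proof of Theorem 2

**Proposition 7.** *Fix $r\ge2$ and $\varepsilon>0$. If $d\ge n^\varepsilon$ and $d^{2r-1}\le n^{1-\varepsilon}$, then whp*
$$\operatorname{sv}(G)=\Omega\left(\min\left\{d^r,\ \frac{n}{d^{2r-1}\log n}\right\}\right).$$

*Proof.* Let $b=\lfloor\min\{d/2,\ (n/(d^{2r-1}\log n))^{1/r}\}\rfloor$. Grow a complete $b$-ary tree $T$ of depth $r$ by giving each vertex its first $b$ unused neighbours as children. Only $o(n)$ vertices are used, so this exploration succeeds whp by Chernoff's bound.

By (2), the expected number of pairs of leaves joined by a path of length at most $2r-1$ not contained in $T$ is $O(b^{2r}d^{2r-1}/n)=O(b^r/\log n)$. Delete one leaf from each such pair. Whp $(1-o(1))b^r$ leaves remain, and $\operatorname{dist}_G=\operatorname{dist}_T$ on them. Apply Lemma 5. ∎

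**Proposition 8.** *Fix $j\ge2$ and $\varepsilon>0$. If $d\ge n^\varepsilon$ and $d^j\le n^{1-\varepsilon}$, then whp*
$$\operatorname{sv}(G)=O\left(d^{\lfloor j/2\rfloor}+\frac{n\log n}{d^j}\right).$$

*Proof.* Put $r=\lfloor j/2\rfloor$ and $A=2j\lceil4/\varepsilon\rceil$. Let $C=C(j,\varepsilon)$ be large; implicit constants in this proof do not depend on $C$. By Lemmas 4 and 6, it suffices to show that whp no set $S$ of size $k$ is closed, where
$$C\left(d^r+\frac{n\log n}{d^j}\right)\le k\le\frac n{\log^2n}.$$

**Step 1.** *Whp, in every such $S$ at least half of the pairs are at distance greater than $j$.*

Fix an integer $t>6j/\varepsilon$. Consider a graph $\Gamma$ with at least $t^2/6$ edges, formed from at most $t$ terminals and at most $t^2$ paths of length at most $j$ between terminals.

Adding the paths one by one builds $\Gamma$ from its terminals by at least $t^2/(6j)$ *ears*. An ear is a path of new edges with old ends and new interior, here of length $\ell\le j$. It multiplies $n^{v(\Gamma)}p^{e(\Gamma)}$ by $d^\ell/n\le n^{-\varepsilon}$. So the expected number of copies of $\Gamma$ is at most $n^{t-\varepsilon t^2/(6j)}=o(1)$. There are $O(1)$ such graphs $\Gamma$, so whp $G$ contains none.

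Suppose $G$ is typical and more than half of the pairs in $S$ are at distance at most $j$. For each such pair, fix a geodesic and a *middle edge* on it that is within distance $r$ of both ends. Sample $s_1,\dots,s_t\in S$ independently and uniformly. The expected number of index pairs that have a middle edge is at least $t^2/5$.

Given two different index pairs, the second contains an index not in the first. If their middle edges coincide, that sample lies within distance $r$ of the first pair's middle edge. This has probability $O(d^r/k)=O(1/C)$. For large $C$, some sample therefore has at least $t^2/6$ distinct middle edges. Its geodesics form one of the excluded graphs $\Gamma$.

**Step 2.** In this proof, a *frame* for $S$ is a graph $H$ on $V$ with at most $Ak$ edges in which at least half of the pairs in $S$ are at distance greater than $j$. A *witness* is a path of length $j$ in $G$ that joins such a pair and whose interior vertices are outside $S$ and isolated in $H$. We claim that *whp every frame of every $S$ has a witness.*

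Fix $S$ and $H$. At least $n/2$ interior vertices are available, so the expected number of witnesses is $\mu=\Omega(k^2d^j/n)$.

Fix a potential witness $P$. If another one, $P'$, shares an edge with $P$, split $P'$ at its vertices on $P$. There are $O(1)$ patterns. The pieces contribute to $\sum_{P'}p^{|P'\setminus P|}$ as follows.

* An edge of $P$ contributes a factor $1$.
* An ear of length $\ell$ contributes at most $d^\ell/n\le1$.
* A piece of length $\ell$ ending in $S\setminus V(P)$ contributes at most $kd^\ell/n$. There are at most two such pieces, of total length at most $j-1$.

So Janson's inequality applies with $D=O(1+kd^{j-1}/n)$. The probability of no witness is at most
$$\exp\bigl(-\Omega(\min\{k^2d^j/n,\ kd\})\bigr)\le\exp(-\Omega(Ck\log n)).$$
For each $k$ there are at most $n^{(2A+1)k}$ pairs $(S,H)$. The claim follows for large $C$.

**Step 3.** For each $S$, start with $H$ empty and perform up to $\lceil4/\varepsilon\rceil k$ rounds. In each round, select the first witness $P$ and add it to $H$. Then select and add the first path $Q\ne P$ of length at most $j$ with the same ends. Stop early if a selection is impossible or $\Delta(H)>2d$. Throughout, $H$ has at most $Ak$ edges.

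Just after $P$ is added, it is the only path in $H$ of length at most $j$ between its ends. By (2), $Q$ exists with conditional probability at most $n^{-\varepsilon/2}$. So all rounds are completed with probability at most $n^{-2k}$. By a union bound, whp every one of these explorations stops early.

Now suppose $G$ is typical, the conclusions of Steps 1 and 2 hold, and $S$ is closed. Since $H\subseteq G$, it is always a frame, so $P$ always exists. The interior of $P$ lies outside $S$. By (C2), $P$ is not the unique geodesic between its ends, so $Q$ also exists. The exploration therefore does not stop early, a contradiction. ∎

*Proof of Theorem 2.* The lower bounds on $\operatorname{sv}(G)$ follow from $\operatorname{sv}(G)\ge\Delta+1$ and Proposition 7. For the upper bounds, use Theorem 1 if $\alpha>1/3$. Otherwise use Proposition 8 with the following values of $j$, where $r\ge2$. In each case $j\alpha<1$.

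| Range of $\alpha$ | $j$ | Resulting exponent |
|---|---|---|
| $\alpha=\frac13$ | $2$ | $\alpha$ |
| $\frac14\le\alpha<\frac13$ | $3$ | $\alpha$ |
| $\frac1{3r-1}\le\alpha\le\frac1{3r-2}$ | $2r-1$ | $1-(2r-1)\alpha$ |
| $\frac1{3r+1}\le\alpha<\frac1{3r-1}$ | $2r+1$ | $r\alpha$ |

In each row the exponent equals $f(\alpha)$. ∎

## 6. Proof of Theorem 3

Let $k\ge3$. Let $T$ be a plane tree with at least one internal node, in which every internal node has degree $k$. We build a graph $G_T$ in which a closed set that branches must be the whole graph. This will give the following bound.

**Proposition 9.** *Every closed set $S\ne V(G_T)$ has $|S|=O(\operatorname{diam}T+k^3)$, with an absolute implied constant.*

### 6.1 The construction

The graph $G_T$ consists of a core and a ring.

**The core.** For each edge $e$ of $T$, take a vertex $a_e$, called a *port*. For each internal node $t$, do the following.

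* For each ordered pair $(e,f)$ of distinct edges at $t$, add a path $L_{ef}=v^0_{ef}v^1_{ef}\cdots v^7_{ef}$, where $v^0_{ef}=a_e$ and the other vertices are new. This is a *leg*, and $v^i_{ef}$ has *height* $i$.
* Add the edges $v^7_{ef}v^7_{fe}$, called the *links at $t$*. Thus $L_{ef}$, a link and $L_{fe}$ form a path $P_{ef}$ of length $15$ from $a_e$ to $a_f$.
* For fixed $e$, the $k-1$ legs $L_{ef}$ at $t$ form the *cone* $(t,e)$, with apex $a_e$. Make its vertices of height $7$ a clique, called its *base*.
* Add five *hubs* to each cone, labelled $0,1,2,3,4\in\mathbb Z_5$. Join them to all the cone's vertices of height $2,3,5,6,4$, respectively. Let $M(t,e)$ be this set of hubs.

Hubs with consecutive labels modulo $5$ are attached at heights that differ by at most $2$. Let $B_t$ be the union of the cones at $t$.

For a leaf $t$ with edge $e$, add a vertex $b_e$ adjacent to $a_e$. Put $M(t,e)=\{b_e\}$ and $B_t=\{a_e,b_e\}$.

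**The ring.** A *layer* is an independent set of five vertices labelled by $\mathbb Z_5$. Each set of hubs is a layer. A layer $A$ *feeds* a layer $B$ if each $x\in B$ is joined to $2x,2x+1\in A$. Then each $y\in A$ has neighbours $3y,3y+2\in B$, and these ten edges form a 10-cycle.

Walk around the plane tree $T$, traversing each edge once in each direction. For the step along $e$ into $t$, take a new layer $Z(t,e)$, called a *station*. Its *terminal set* is $M(t,e)$. If $t$ is internal, let $M(t,e)$ feed $Z(t,e)$. If $t$ is a leaf, join $b_e$ to vertex $0$ of $Z(t,e)$.

Connect each station to the next, cyclically, by layers $A_0,A_1,\dots,A_{101}$, each feeding the next. Here $A_0$ and $A_{101}$ are the two stations and the other layers are new. This chain is a *segment*. It *belongs to $t$* if $A_0=Z(t,e)$ for some $e$. The ring is the union of the segments.

Let $X_t$ be the union of $B_t$ and the segments belonging to $t$. The sets $X_t$ cover $G_T$, and $|X_t|=O(k^2)$.

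### 6.2 Geodesics

Every station vertex is within distance $5$ of its terminal set. Every vertex of $M(t,e)$ is within distance $7$ of $a_e$. Hence vertices of consecutive stations are at distance at most $5+7+15+7+5<101$. This gives:

**(G)** *No geodesic has a subpath that lies in the ring and joins two different stations.*

Thus a geodesic starting in a segment first meets the core, if at all, in one of that segment's two terminal sets. Also, a geodesic between core vertices leaves the core only on *excursions*, each joining two hubs of one cone. In particular, it cannot bypass a port, or a set of links, that separates its ends in the core.

**Lemma 10.** *Let $L,L'$ be different legs of a cone. Each of the following is the unique geodesic between its ends.*

*(a) The path along $L$ from any vertex of $L$ to the apex.*

*(b) The path along $L$ from height $1$ to height $7$, followed by the base edge to $L'$.*

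*(c) The path of length $2$ through a hub between the vertices of $L$ and $L'$ of height $i$, for $2\le i\le6$.*

*Proof.* A geodesic between vertices of a cone stays in that cone, apart from excursions at its hubs. Indeed, leaving through the apex would force a return through the apex, and leaving by a link would force a return to the base, which is a clique.

Call a subpath of such a geodesic a *detour* if it joins two leg vertices and its nonempty interior consists of hubs and ring vertices. A detour from height $i$ to height $i'$ has length at least $|i-i'|+2$. There are three cases.

* Its interior is a single hub. Then $i=i'$ and the length is $2$.
* Its interior is an excursion of length $2$. Then the hubs have consecutive labels, so $|i-i'|\le2$, and the length is $4$.
* Otherwise the length is at least $6$, because stations are independent sets, while $|i-i'|\le4$.

So a geodesic containing a detour is longer than the height difference of its ends by at least $2$. This rules out detours in (a) and (b), and (a) follows. In (b), changing legs at the apex would take at least $8$ steps, so the stated path of length $7$ is the only geodesic. In (c), the ends are nonadjacent and the hub is their only common neighbour. ∎

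For an internal node $t$, deleting the links at $t$ splits the core into components $Y_e$, one for each edge $e$ at $t$. The component $Y_e$ contains the cone $(t,e)$ and the part of the core beyond $a_e$. Each terminal set lies in a single component.

**Lemma 11.** *Let $e,g,h$ be edges at an internal node $t$, with $e\notin\{g,h\}$ and possibly $g=h$.*

*(a) Every geodesic from a vertex of $Y_g$ to $a_e$ ends with the link $v^7_{ge}v^7_{eg}$ followed by $L_{eg}$. In particular, $P_{ge}$ is the unique geodesic from $a_g$ to $a_e$.*

*(b) Let $s$ lie in a segment whose terminal sets lie in $Y_g$ and $Y_h$. Then one of the legs $L_{eg},L_{eh}$ is contained in all geodesics from $s$ to $a_e$.*

*Proof.* (a) Before leaving $Y_g$, the geodesic reaches a vertex $w$ in the base of $(t,g)$, and $\operatorname{dist}(w,a_e)\le9$. It enters $Y_e$ for the last time by some link $v^7_{fe}v^7_{ef}$, and then follows $L_{ef}$ by Lemma 10(a). If $f\ne g$, then $w$ is not adjacent to $v^7_{fe}$. The part after $w$ would then have length at least $2+1+7=10$. So $f=g$.

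(b) If $g=h$, apply (a) to the first core vertex of the geodesic. If $g\ne h$, the segment belongs to $t$. After possibly exchanging $g$ and $h$, its first terminal set is $M(t,g)$ and its second is $M(t',h)$, where $h=tt'$. By (a), it suffices to show that geodesics from $s$ to $a_e$ cannot enter the core through both.

By (a), $\operatorname{dist}(M(t,g),a_e)=2+1+7=10$. Also $\operatorname{dist}(M(t',h),a_e)$ equals $3+15=18$ if $t'$ is internal, and $1+15=16$ if $t'$ is a leaf.

Let $s\in A_i$. If $i<4$ or $i>97$, then $\operatorname{dist}(s,a_e)\le3+5+7+15=30$. So only the nearer terminal set can be used.

Suppose $4\le i\le97$. Consecutive layers form a 10-cycle, so $s$ reaches every vertex of a layer $m\ge4$ places away in $m$ steps. A geodesic through the first terminal set would therefore have length $i+1+10$. One through the second would have length $(101-i)+1+18$ or $(101-i)+1+16$. The lengths through the two terminal sets have different parity, so they cannot both equal $\operatorname{dist}(s,a_e)$. ∎

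### 6.3 Closed sets

**Lemma 12.** *If a closed set $S$ contains a whole leg of a cone and a vertex of positive height on another leg of that cone, then $S=V(G_T)$.*

*Proof.* We use (C2) throughout. By Lemma 10(a) and (b), $S$ contains both legs. By Lemma 10(c), it contains the five hubs of the cone.

Suppose a layer $A\subseteq S$ feeds $B$. Then $x\in B$ is the only common neighbour of $2x,2x+1\in A$. Indeed, $A$ feeds only one layer, a vertex in a layer feeding $A$ has neighbours in $A$ that differ by $\pm2$, and any other vertex has at most one neighbour in $A$. Hence $B\subseteq S$. Starting from the hubs, we find that $S$ contains the whole ring.

Let $t$ be a leaf with edge $e$. By (G), every geodesic from vertex $0$ of $Z(t,e)$ to another station passes through $b_e$ and $a_e$. So these lie in $S$. Every other port separates two leaf ports in the core, so all ports lie in $S$. Lemma 11(a) now gives all legs, and Lemma 10(c) gives all hubs. ∎

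*Proof of Proposition 9.* Let $S\ne V(G_T)$ be closed and nonempty. Suppose $e,f$ are distinct edges at an internal node $t$, and $a_e,a_f\in S$. Then $P_{ef}\subseteq S$. Lemmas 11 and 12, with (C2), give:

$(*)$ *$S$ avoids every $Y_g$ with $g\notin\{e,f\}$, and every segment with both terminal sets outside $Y_e\cup Y_f$.*

By $(*)$ and Lemma 12, $S\cap X_t$ is then contained in the union of $P_{ef}$, the ten hubs of the cones $(t,e)$ and $(t,f)$, and at most four segments. So $|S\cap X_t|=O(1)$. Moreover, $(*)$ shows that $S\cap X_{t'}=\emptyset$ whenever $tt'$ is an edge other than $e,f$.

Let $T'$ be the smallest subtree of $T$ containing all nodes $t$ with $S\cap X_t\ne\emptyset$. If $T'$ has at most two nodes, then $|S|=O(k^2)$. Otherwise, let $T''$ be $T'$ with its leaves removed.

We claim that $a_e\in S$ for every edge $e$ of $T''$. There are leaves $t_1,t_2$ of $T'$ on opposite sides of $e$, neither incident with $e$. Choose $s_i\in S\cap X_{t_i}$ for $i=1,2$. Consecutive segments belong to adjacent nodes, so by (G) every $s_1$–$s_2$ geodesic meets the core. Its first core vertex lies in some $B_t$ with $t$ equal or adjacent to $t_1$. The same holds for its last core vertex and $t_2$. These two nodes are on opposite sides of $e$, so the geodesic passes through $a_e$. The claim follows from (C2).

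By the claim and $(*)$, $T''$ has maximum degree at most $2$, so it is a path. Every node of $T'$ lies on this path or is adjacent to it. The ends of the path and their neighbours contribute $O(k^3)$ vertices to $S$. Each inner node contributes $O(1)$, and its neighbours off the path contribute nothing. Hence $|S|=O(\operatorname{diam}T+k^3)$. ∎

*Proof of Theorem 3.* The bound $\operatorname{dmg}(n)\le n-\Omega(\log n/\log\log n)$ is from [4, Section 5], as recalled in the introduction.

For the other direction, start with the star $K_{1,k}$ and repeatedly give $k-1$ children to a leaf of minimum depth. Each step adds $O(k^2)$ vertices to $G_T$. Stop at the last tree with $|V(G_T)|\le n$. Then $|V(G_T)|\ge n-O(k^2)$ and $\operatorname{diam}T=O(\log n/\log k)$.

Attach a pendant path to obtain a graph $G$ with exactly $n$ vertices. This does not decrease the damage number, since the robber can stay in $G_T$ and treat a cop on the path as standing at its attachment vertex. Lemma 4 and Proposition 9 give
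$$\operatorname{dmg}(G)\ge n-O\left(\frac{\log n}{\log k}+k^3\right).$$
Taking $k=\lfloor(\log n)^{1/4}\rfloor$ proves the first statement. Taking $k=3$ gives bounded degree and proves the second. ∎

## References

[1] M. Aigner and M. Fromme, A game of cops and robbers, *Discrete Appl. Math.* 8 (1984), 1–12.

[2] D. Cox and A. Sanaei, The damage number of a graph, *Australas. J. Combin.* 75 (2019), 1–16.

[3] J. Erde, A proof of the weak Meyniel Conjecture, arXiv:2611.36721 (2026).

[4] V. Gledel, W. B. Kinnersley, B. Patkós and M. Stojaković, On the damage number of graphs, arXiv preprint, August 2026.

[5] P. Hell and I. Rival, Absolute retracts and varieties of reflexive graphs, *Canad. J. Math.* 39 (1987), 544–567.

[6] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.

[7] T. Łuczak and P. Prałat, Chasing robbers on random graphs: zigzag theorem, *Random Structures Algorithms* 37 (2010), 516–524.
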